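# On Hilbert curves and projective bundles over curves

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper is concerned with Lanteri's conjecture that projective bundles over curves are characterized by their Hilbert curves. We show that it fails in every dimension $n\ge3$, and we decide each of its cases for $n=3$.

The Hilbert curve of a complex polarized manifold $(X,L)$ of dimension $n$, introduced by Beltrametti, Lanteri and Sommese [BLS], is the plane curve defined by the polynomial
$$p_{X,L}(x,y)=\chi(xK+yL),$$
where $K$ is the canonical bundle. Suppose that $X$ is a $\mathbb P^{n-1}$-bundle over a curve, that $L$ induces $\mathcal O(r)$ on the fibers, and that $K$ and $L$ are numerically independent. Then
$$p_{X,L}=\ell(x,y)\prod_{i=1}^{n-1}(ry-nx+i),\tag{$*_r$}$$
where $\ell=0$ is a line not parallel to the other $n-1$ lines. Conjecture $C(n,r)$ of [L] asserts the converse for $n\ge3$ and $\gcd(n,r)=1$: a polarized manifold whose Hilbert curve has this shape is such a bundle.

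Lanteri proved $C(n,1)$ in [L]. For $r\ge2$, Lanteri and Tironi [LT] proved the assertion under the extra hypothesis that $rK+nL$ is nef. We shall see that this hypothesis is superfluous for $(n,r)=(3,2)$, but cannot be dropped for $n=3$, $r\ge4$, nor for $n\ge4$ and $r$ large. Our counterexamples even have the same polynomial $p_{X,L}$ as an actual projective bundle. Precise statements are collected in (3.∞). For $n\ge4$ the bound on $r$ is not effective, and the small values $r\ge2$ remain undecided.

Dimension three is elementary. In higher dimension about $n^2/4$ coefficients must be prescribed exactly. For this we show in §2 that all but five of them can be moved in either direction by blowing up, at an arbitrarily small expense of ampleness. Adjusting characteristic numbers by blow-ups is a familiar device; see [W] for cobordism classes and [CLNP] for Ehrhart coefficients.

## §1. Preliminaries

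**(1.1)** For a $\mathbb Q$-divisor $A$ on a projective $n$-fold $X$, we define $p_{X,A}$ by the Riemann–Roch formula. Pull-backs are often denoted by the same letter. Put
$$S_m=\{f\in\mathbb R[x]\mid \deg f\le m,\ f(1-x)=(-1)^mf(x)\},\qquad I_m=\{f\in S_m\mid f(0)=0\}.$$
Then $S_m$ is spanned by the $(1-2x)^i$ with $i\le m$ and $i\equiv m \pmod 2$. We have $I_0=I_1=0$ and $I_m=x(x-1)S_{m-2}$ for $m\ge2$.

By Serre duality, $p_{X,A}\in\bigoplus_k y^kS_{n-k}$. Let $\mathcal V$ be the subspace of this sum defined by $p(0,0)=0$.

**(1.2)** For $s\ge1$, the set $\{\beta\in\mathbb N^c\mid \sum\beta_i<s\}$ has $\binom{s+c-1}{c}$ elements. On this set the means and covariances of the coordinates are
$$\overline{\beta_i}=\frac{s-1}{c+1},\qquad \operatorname{Cov}(\beta_i,\beta_j)=\frac{(s-1)(s+c)}{(c+1)^2(c+2)}\big((c+1)\delta_{ij}-1\big).$$

**(1.3)** Let $X'\to X$ be the blow-up along a submanifold $Z$ of codimension $c\ge2$, with exceptional divisor $E$. Let $t_1,\dots,t_c$ be the Chern roots of the normal bundle. The filtration of $\mathcal O/\mathcal I_Z^s$ by the powers of $\mathcal I_Z$ gives
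$$\chi(X,D)-\chi(X',D-sE)=\sum_{\sum\beta_i<s}\chi\Big(Z,\,D-\sum\beta_it_i\Big).$$
Both sides are polynomials in $s$, so we may use the identity for any $s$. With $D=xK+yA$ and $s=\varepsilon y-(c-1)x$, it computes $p_{X,A}-p_{X',A-\varepsilon E}$.

The *loss* of a birational morphism $X'\to X$ is the polynomial $\chi(X,xK_X)-\chi(X',xK_{X'})$. Put $f_c(x)=\binom{(c-1)(1-x)}{c}$. Then
$$f_2=\tfrac12x(x-1),\qquad f_3=\tfrac23x(x-1)(1-2x),\qquad f_c(\tfrac12)\ne0\ \text{ for even }c.$$
Suppose that $Z=(\mathbb P^1)^j$ and that its normal bundle is pulled back from a bundle of degree $\nu$ on the first factor. By (1.2), the loss of the blow-up is
$$f_c(x)\,(1-2x)^j\Big(1+\frac{\nu}{c+1}\Big).\tag{1.3.1}$$

**(1.4)** In (3.1) we need the following facts on a polarized threefold $(X,L)$; see [M] and [BS; 7.3.2, 14.1.1].

1) Every extremal ray has length at most 4. If the length is at least 3, then either $X$ has Picard number one or the ray defines a $\mathbb P^2$-bundle over a curve.

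2) If $K+2L$ is nef and big, then $X$ is the blow-up of a polarized manifold $(X',L')$ at $k\ge0$ distinct points, $L=L'-\sum E_i$, and $K'+2L'$ is ample.

3) If $H=K+2L$ is nef and $H^3=0\ne H^2L$, then $X=\mathbb P(\mathcal E)$ for an ample bundle $\mathcal E$ of rank two on a smooth surface $S$. Here $L$ is the tautological bundle, and $H$ is the pull-back of the ample bundle $K_S+\det\mathcal E$.

## §2. The effect of blowing up

**(2.1)** By a *modification* of $\mathbb C^m$ we mean a projective birational morphism from a smooth variety to $\mathbb C^m$ which is an isomorphism off the origin. Its loss is computed on the compactification $\mathbb P^m$, and belongs to $I_m$.

**(2.2) Lemma.** *Let $Z=(\mathbb P^1)^j$ with $j\ge1$, and let $c=m-j\ge2$. Let $N_1,\dots,N_{c-1}$ be line bundles on $Z$ with $N_1^{-1}$ ample. Then some modification of $\mathbb C^m$ contains, over the origin, infinitely many disjoint copies of $Z$ with normal bundle $\mathcal O\oplus N_1\oplus\dots\oplus N_{c-1}$.*

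*Proof.* Let $W$ be the total space of $(N_1\boxtimes\mathcal O(-1))\oplus N_2\oplus\dots\oplus N_{c-1}$ over $Z\times\mathbb P^1$. It is a smooth quasi-projective toric $m$-fold. The subvarieties $Z\times\{t\}$ of the zero section have the required normal bundle.

Since $N_1^{-1}\boxtimes\mathcal O(1)$ is ample, some character of the torus vanishes along every boundary divisor of $W$. Such characters are the lattice points of an open cone, so they include a lattice basis $u_1,\dots,u_m$. This basis defines a birational morphism $W\to\mathbb C^m$ which sends the whole boundary to the origin.

Choose monomials $g_0,\dots,g_l\in\mathbb C[u]$ whose ratios define an immersion $W\to\mathbb P^l$, and let $\mathfrak b$ be the ideal they generate. Then $\mathfrak b\mathcal O_W$ is the ideal of a divisor supported on the boundary. So it contains $(u_1,\dots,u_m)^a$ for $a\gg0$. Hence $W$ is an open subset of the blow-up of $\mathbb C^m$ along $\mathfrak b+(u_1,\dots,u_m)^a$. Now resolve this blow-up without changing its smooth locus. ∎

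**(2.3) Theorem.** *For $m\ge3$, the losses of the modifications of $\mathbb C^m$ generate $I_m$ as a convex cone.*

*Proof.* Let $\varphi$ be a linear form on $I_m$ which is non-negative on all these losses. We must show that $\varphi=0$.

(a) In the situation of (2.2), let $g$ be the loss of a sequence of blow-ups over $Z$ which can be performed on each copy. Performing it on $k$ copies adds $kg$ to a fixed loss. Letting $k\to\infty$, we get $\varphi(g)\ge0$.

(b) Let $m=3$, so that $\dim I_3=1$. Blow up $Z=\mathbb P^1$, first with $\deg N_1=-1$ and then with $\deg N_1=-4$. By (1.3.1) the two losses are non-zero and have opposite signs. Hence $\varphi=0$.

(c) Let $m\ge4$ and $3\le c\le m-1$, and let $g$ be the loss of the blow-up along $Z$. By (1.3), $g$ is a polynomial in the multidegrees of the $N_i$, and it is affine in the degree $\nu$ of $N_2$ on the first factor. As $\nu\in\mathbb Z$ is arbitrary, (a) gives $\varphi(\partial g/\partial\nu)=0$.

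This is a polynomial relation valid whenever $N_1$ has negative multidegree, so it holds identically. We may therefore set all the other degrees equal to zero. By (1.3.1) we obtain
$$\varphi\big(f_c\cdot(1-2x)^{m-c}\big)=0.$$
The order of $f_c\cdot(1-2x)^{m-c}$ at $x=\frac12$ is $m-2$ for $c=3$, and $m-c$ for even $c$. Thus these polynomials span $\{f\in I_m\mid f(\frac12)=0\}$. For odd $m$ this space is $I_m$, and we are done.

(d) For even $m\ge4$, it follows that $\varphi$ is a multiple of $f\mapsto f(\frac12)$. Take $Z=\mathbb P^1$ with normal bundle $\mathcal O\oplus\mathcal O(-1)\oplus\mathcal O(\nu)\oplus\mathcal O^{m-4}$, and blow it up. By (1.3.1) the loss vanishes at $\frac12$.

Next blow up the ruled surface $Z'$ in the exceptional divisor which corresponds to the subbundle $\mathcal O\oplus\mathcal O(-1)$. Its codimension $c=m-2$ is even. The Chern roots of its normal bundle are $e,\ \nu f-e,\ -e,\dots,-e$, where $f$ is a fiber and $ef=-1$.

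On $Z'$ we have $\chi(\frac12K_{Z'}+D)=\frac12D^2$. For $x=\frac12$ we have $s=-\frac12(c-1)$, so the mean in (1.2) is $-\frac12$. Hence the value of the second loss at $\frac12$ is
$$\sum_\beta\tfrac12\Big(\sum_i(\beta_i+\tfrac12)t_i\Big)^2=-\frac{f_c(1/2)}{8(c+2)}\Big((c+1)\sum t_i^2-\big(\sum t_i\big)^2\Big).$$
The last factor equals $6\nu$ plus a constant, so it takes both signs. By (a), $\varphi=0$. ∎

**(2.4)** In the rest of this section $n\ge4$. Let $B$ be an abelian surface with a very ample line bundle $\Theta$. Put $X_1=\mathbb P(\mathcal O^{n-2}\oplus\Theta)$, and let $H$ be the tautological bundle, which is nef. For rational $b>0$ the divisor $A=H+b\Theta$ is ample. We write $p_b=p_{X_1,A}\in\mathcal V$.

Let $U=\mathbb P^{n-2}\times\mathbb C^2$, and let $Y=\mathbb P^{n-2}\times\{0\}$. A *model* is the blow-up $\pi:U'\to U$ of an ideal $\mathfrak a$ with zero set in $Y$, such that $U'$ is smooth. Write $\mathfrak a\mathcal O_{U'}=\mathcal O(-G)$. Fix an integer $\gamma>0$ such that $\mathfrak a\supset\mathcal I_Y^\gamma$ and $\mathfrak a(\gamma)$ is globally generated.

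Local parameters at a point of $B$, together with a trivialization of the bundle, give an étale map from a neighborhood of the fiber to $U$. By blowing up the inverse image of $\mathfrak a$ we *insert* the model at this point, and obtain a projective manifold $X'$. Put
$$Q(x,y,e)=\chi(X_1,xK+yA)-\chi(X',xK'+yA-eG).$$
For integers $x$ and $e$, set $\mathcal G=\mathcal O(xK_{U'/U}-eG)$. The class
$$[\mathcal O/\pi_*\mathcal G]-\sum_{i>0}(-1)^i[R^i\pi_*\mathcal G]\tag{2.4.1}$$
is supported on $Y$, and $Q$ is the Euler characteristic of its twist by $\mathcal O_Y(y-(n-1)x)$. So $Q$ depends only on the model, and the contributions of different points add up. Note that $Q(0,y,0)=0$.

Put $\Lambda=\mathbb Z[\frac1{n+1}]$. A *correction* is a polynomial $q=Q(x,y,\varepsilon y)\in\mathcal V$, given by a model and a positive $\varepsilon\in\Lambda$. For corrections $q_i$ and rational numbers $t_i\ge0$, the *cost* of the finite sum $\sum t_iq_i$ is
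$$\sum\varepsilon_i\gamma_i\,(1+\sqrt{t_i}).$$

**(2.5) Lemma.** *Let $0<b\in\Lambda$, and suppose that $\sum t_iq_i$ has cost at most $\frac12\min(1,b)$. Let $B'\to B$ be an isogeny of degree $d$ with $dt_i\in\mathbb Z$ for all $i$. Then there are a projective $n$-fold $X$ mapping onto $B'$ and an ample divisor $A'$ on $X$ with coefficients in $\Lambda$ such that*
$$p_{X,A'}=d\Big(p_b-\sum t_iq_i\Big).$$

*Proof.* Put $d_i=\lfloor\sqrt{t_i}\rfloor+1$. Let $\Gamma_i\subset B$ be the base locus of a general pencil in $|d_i\Theta|$. The sets $\Gamma_i$ are disjoint, and $\Gamma_i$ has more than $t_i$ points. Choose $dt_i$ points of $B'$ over $\Gamma_i$, and insert the $i$-th model in $X_1\times_BB'$ at each of them. Let $X$ be the result, let $G_i$ be the sum of the corresponding divisors $G$, and put $A'=A-\sum\varepsilon_iG_i$. The formula follows from (2.4).

We claim that $\gamma_i(H+d_i\Theta)-G_i$ is nef. It is non-negative on curves over points of $B'$, by the choice of $\gamma_i$. Any other curve is not contained in the pull-back $T$ of some member of the $i$-th pencil. The divisor $\gamma_iT-G_i$ is effective and supported on $T$, so the claim follows.

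By the bound on the cost, $A-2\sum\varepsilon_iG_i$ is therefore nef. On the other hand, $A-\eta\sum\varepsilon_iG_i$ is ample for small $\eta>0$. Hence $A'$ is ample. ∎

**(2.6)** Let $\mathcal C\subset\mathcal V$ be the set of limits of sums $\sum t_iq_i$ whose costs tend to zero. It is a closed convex cone. Let $\mathcal W_k\subset\mathcal V$ be the subspace of polynomials of degree at most $k$ in $y$.

**Theorem.** *$\mathcal C$ contains the subspace $\mathcal W_{n-3}$ and the polynomial $x(x-1)y^{n-2}$.*

*Proof.* (a) Letting $\varepsilon\to0$, we see that $Q(x,y,0)\in\mathcal C$ for every model. This polynomial lies in $\bigoplus y^kI_{n-k}$.

Let $0\le k\le n-3$, and take a modification of $\mathbb C^{n-k}$ with loss $f$. Its product with $\mathbb C^k$ is a blow-up of an affine chart of $U$, with center in a linear subspace $\mathbb P^k\subset Y$. Extend the ideal to $U$ and resolve the singularities, which lie over $\mathbb P^k\setminus\mathbb C^k$. We get a model centered in $\mathbb P^k$.

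For this model the class (2.4.1) has generic multiplicity $f(x)$ along $\mathbb P^k$. Hence
$$Q(x,y,0)=f(x)\,y^k/k!+(\text{lower terms in }y).$$
By (2.3) and induction on $k$, the subspace $\mathcal J=\bigoplus_{k\le n-3}y^kI_{n-k}$ is contained in $\mathcal C$.

(b) For the blow-up along $Y$, (1.3) gives
$$Q(x,y,0)=f_2(x)\binom{y-(n-1)x+n-2}{n-2}.$$
Modulo $\mathcal J$, this is a positive multiple of $x(x-1)y^{n-2}$.

(c) Consider the blow-up along a submanifold $Z\subset Y$ of dimension $k\le n-3$. Then $Q(x,y,0)\in\mathcal J$. As $\varepsilon\to0$,
$$\varepsilon^{-1}Q(x,y,\varepsilon y)-\varepsilon^{-1}Q(x,y,0)\ \longrightarrow\ g_Z:=y\,\frac{\partial Q}{\partial e}(x,y,0).$$
The first term has cost $\gamma(\varepsilon+\sqrt\varepsilon)$, and $-\varepsilon^{-1}Q(x,y,0)$ belongs to $\mathcal C$ by (a). Hence $g_Z\in\mathcal C$.

Take for $Z$ a smooth hypersurface of degree $\delta$ in a linear $\mathbb P^{k+1}\subset Y$. Its normal bundle in $U$ is $\mathcal O(\delta)\oplus\mathcal O(1)^{c-3}\oplus\mathcal O^2$, where $c=n-k$. Then $g_Z$ has degree $k+1$ in $y$, and its leading coefficient is $\delta$ times a polynomial in $x$ independent of $\delta$. By (1.2) and (1.3),
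$$g_Z(0,y)=\frac{\delta}{c\cdot k!}\Big[y^{k+1}+k\Big(\frac{\delta+c-3}{c+1}-\frac{\delta-k-2}{2}\Big)y^k+\cdots\Big].$$

(d) We prove $\mathcal J+\mathcal W_k\subset\mathcal C$ by induction on $k\le n-3$. To begin with, $\mathcal W_0=I_n\subset\mathcal J$.

For $k\ge1$, the quotient $(\mathcal J+\mathcal W_k)/(\mathcal J+\mathcal W_{k-1})$ is a line, on which the coefficient of $y^k$ in $q(0,y)$ is a coordinate. A center of dimension $k-1$ gives a positive element $g_Z$ of this line. For centers of dimension $k$, the classes of $\delta^{-2}g_Z$ in $\mathcal V/(\mathcal J+\mathcal W_{k-1})$ converge to an element of the line as $\delta\to\infty$. This element is negative, since $\frac1{c+1}<\frac12$. As $\mathcal C$ is closed, the induction is complete. ∎

**(2.7)** For $q\in\mathcal V$, let $\tau(q)\in\mathbb R^3$ be the triple of coefficients of $y^n,y^{n-1},y^{n-2}$ in $q(0,y)$. By (1.1),
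$$\operatorname{Ker}\tau=\mathcal W_{n-3}\oplus\mathbb R\,x(x-1)y^{n-2}.$$

**Corollary.** *1) If $\tau(q)=0$ and the coefficient of $x^2y^{n-2}$ in $q$ is positive, then $q\in\mathcal C$.*

*2) For every $\eta>0$, the corrections with $\varepsilon\gamma<\eta$ span $\mathcal V$.*

*Proof.* Assertion 1) is immediate from (2.6). The span in 2) contains $\mathcal C$, hence $\operatorname{Ker}\tau$. For the blow-up of a point we have $q(0,y)=\binom{\varepsilon y+n-1}{n}$. The entries of $\tau(q)$ are thus fixed non-zero multiples of $\varepsilon^n,\varepsilon^{n-1},\varepsilon^{n-2}$, and three distinct small values of $\varepsilon$ give a basis of $\mathbb R^3$. ∎

## §3. The conjecture $C(n,r)$

We treat three ranges of $(n,r)$ separately.

**(3.1) The case $n=3$, $r=2$.**

Assume $(*_2)$, and put $M=2K+3L$ and $H=K+2L$. The cubic form $(xK+yL)^3$ has a double root at $M$ and one simple root. In particular $M^3=0$, and the Picard number of $X$ is at least two. If $M$ is nef, the conclusion holds by [LT]. So assume that $M$ is not nef. We will show that $(X,L)=(\mathbb P^1\times\mathbb P^2,\mathcal O(1,2))$.

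(a) Let $C$ be a curve computing the length of an extremal ray with $MC<0$. Then $\frac32LC<-KC\le4$, which forces $HC\le0$.

If $HC<0$, then by (1.4;1) $(X,L)$ is a scroll over a curve. But then $K+3L$ is a multiple root of the cubic form, which is impossible. Since $2H=M+L$, every ray negative on $H$ is negative on $M$. Hence $H$ is nef.

(b) Suppose that $H$ is big, and take $(X',L')$ as in (1.4;2). As $K'+2L'$ is ample, the first observation in (a) shows that $M'=2K'+3L'$ is nef. We have $M=M'+\sum E_i$, so $0=M^3=M'^3+k$. Hence $k=0$ and $M$ is nef, contrary to our assumption.

(c) Thus $H^3=0$. Since $H$ is not a multiple root, $H^2L\ne0$, and $X=\mathbb P(\mathcal E)$ as in (1.4;3). Put $A=K_S+\det\mathcal E$. Restricting $(*_2)$ to the multiples of $H$, we get
$$\chi(S,tA)=\tfrac a2(t+1)(t+2)$$
for a constant $a$. So $\chi(\mathcal O_S)=A^2=a>0$ and $K_SA=-3a<0$. Then $S$ is birationally ruled, $a=1$ and $h^0(A)\ge3$. Therefore $(S,A)=(\mathbb P^2,\mathcal O(1))$ and $c_1(\mathcal E)=4$.

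(d) Put $\mathcal F=\mathcal E(-2)$. Its tautological bundle is $-M$, so $M^3=0$ gives $c_1(\mathcal F)=c_2(\mathcal F)=0$. Since $\chi(\mathcal F)=2$ and $h^2(\mathcal F)=h^0(\mathcal F(-3))$, the bundle $\mathcal F$ has a section. The largest $j\ge0$ with $H^0(\mathcal F(-j))\neq0$ yields an exact sequence
$$0\to\mathcal O(j)\to\mathcal F\to\mathcal I_Z(-j)\to0,\qquad \operatorname{length}Z=j^2.$$
If $j>0$, then on a line meeting $Z$ the ample bundle $\mathcal E$ has a quotient of degree at most $1-j\le0$, which is absurd. So $j=0$ and $\mathcal F$ is trivial. This proves $C(3,2)$.

**(3.2) The case $n=3$, $r\ge3$.**

Let $o$ be a point of $\mathbb P^2$. The classical construction of Serre and Schwarzenberger (cf. [OSS; I, §5]) gives a vector bundle $\mathcal F$ with an exact sequence
$$0\to\mathcal O(1)\to\mathcal F\to\mathcal I_o(-1)\to0.$$
We have $c_1(\mathcal F)=c_2(\mathcal F)=0$, and $\mathcal F(2)$ is globally generated. Let $X=\mathbb P(\mathcal F)$, let $\xi$ be the tautological bundle, and let $h$ be the pull-back of a line. Then $L=\xi+rh$ is ample for $r\ge3$.

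The polynomial $p_{X,L}$ depends only on the Chern classes of $\mathcal F$. So it equals that of $(\mathbb P^1\times\mathbb P^2,\mathcal O(1,r))$:
$$p_{X,L}=\tfrac12(y-2x+1)(ry-3x+1)(ry-3x+2).$$
The only divisor classes on $X$ with square zero are the multiples of $\xi$. But $\xi$ is positive on the fibers of $X\to\mathbb P^2$, and negative on the minimal section over a general line. Hence $X$ has no fibration over a curve.

*Remark.* There are also examples which are not even homeomorphic to a bundle over a curve. Let $S$ be the blow-up of $\mathbb P^2$ at three general points, and let $X=\mathbb P(\mathcal O_S\oplus\mathcal O_S(3h))$. Then $b_2(X)=5$, and $L=-K+(r-3)h$ is ample for $r\ge6$. We have $\chi(yh)=\binom{y+2}2$, $K^2h=12$ and $K^3=-54$, exactly as on $\mathbb P^1\times\mathbb P^2$. By (1.1) these data determine $\chi(xK+yh)$. So $p_{X,L}$ is the polynomial of $(\mathbb P^1\times\mathbb P^2,\mathcal O(2,r))$.

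**(3.3) The case $n\ge4$.**

Put $m=n-1$. We will realize a multiple of one of the polynomials
$$P_{\lambda,\rho}=\lambda\,y\prod_{i=1}^{m}(\rho y-nx+i)\in\mathcal V,\qquad \lambda,\rho>0.$$
The parameters $b,\lambda,\rho$ are allowed to be real until step (d).

(a) On $X_1$ we have $K=-mH+\Theta$. So $xK+yA=tH+(x+by)\Theta$, where $t=y-mx$. Taking direct images on $B$ and using (1.2), we find
$$p_b=\frac{\Theta^2}{2}\binom{t+m-1}{m-1}\Big[\Big(b+\frac1m\Big)^2y^2+\frac{m-1}{m^2(m+1)}\,t(t+m)\Big].$$
The bracket is a positive multiple of $(1-\kappa)y^2+\kappa\,t(t+m)$, where
$$\kappa=\frac{m-1}{(m-1)+(m+1)(1+mb)^2}.$$
The map $b\mapsto\kappa$ is a diffeomorphism from $(0,\infty)$ onto $(0,\frac{m-1}{2m})$.

(b) The roots of $p_b(0,-y)$ are $0,1,\dots,m-1$ and $\kappa m$. Those of $P_{\lambda,\rho}(0,-y)$ are $i/\rho$ for $0\le i\le m$.

Let $\theta$ be the sum of the squares of the roots divided by the square of their sum. It is a function of the three leading coefficients. The map $(\lambda,\rho)\mapsto\tau(P_{\lambda,\rho})$ is a regular parametrization of the level surface
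$$\theta=\frac{2(2m+1)}{3m(m+1)}$$
in the region where the two leading coefficients are positive. The point $\tau(p_b)$ lies on this surface exactly when
$$\frac{\frac16(m-1)m(2m-1)+\kappa^2m^2}{\big(\frac12m(m-1)+\kappa m\big)^2}=\frac{2(2m+1)}{3m(m+1)}.$$
This quadratic equation has the two simple roots $\kappa=1$ and $\kappa_0=m/(3m+2)$. Since $m\ge3$, we have $\kappa_0<\frac{m-1}{2m}$.

So there is a point $(b_0,\lambda_0,\rho_0)$ at which $\tau(p_b-P_{\lambda,\rho})=0$. Comparing the sums of the roots gives $\rho_0=(3m+2)/(3m-2)$. As the root $\kappa_0$ is simple, the curve $\tau(p_b)$ crosses the surface transversally. Hence $(b,\lambda,\rho)\mapsto\tau(p_b-P_{\lambda,\rho})$ is a local diffeomorphism at this point.

(c) Divide $p_{b_0}$ and $P_{\lambda_0,\rho_0}$ by their common coefficient of $y^n$. The difference of their coefficients of $x^2y^{n-2}$ is then
$$m^2\Big[(1-\kappa_0)\binom{m-1}2+\kappa_0\binom{m+1}2\Big]-\binom m2\frac{(m+1)^2}{\rho_0^2}=\frac{m(5m^3+m^2+4)}{2(3m+2)^2}>0.$$

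(d) Put $\eta=\frac18\min(1,b_0)$. By (2.7;2), choose a basis $q_1,\dots,q_l$ of $\mathcal V$ consisting of corrections with $2\sum\varepsilon_i\gamma_i<\eta$. The set
$$\mathcal U=\Big\{\sum t_iq_i\ \Big|\ 0<t_i<1,\ t_i\in\mathbb R\Big\}$$
is open in $\mathcal V$ and has $0$ in its closure.

Take $u\in\mathcal U$ close to $0$. By (b), there is a point $(b,\lambda,\rho)$ close to $(b_0,\lambda_0,\rho_0)$ with $\tau(p_b-P_{\lambda,\rho}-u)=0$. By (c) and (2.7;1),
$$p_b-P_{\lambda,\rho}\in\mathcal U+\mathcal C.$$
This condition is open in $(b,\lambda,\rho)$. So we may assume that $b\in\Lambda$ and $b>b_0/2$, that $\lambda\in\mathbb Q$, and that $\rho\in\Lambda$ has numerator prime to $n$.

Since $\mathcal U$ is open, the definition of $\mathcal C$ gives a sum $q'$ of corrections, of cost less than $\eta$, such that $p_b-P_{\lambda,\rho}-q'\in\mathcal U$. This polynomial has rational coefficients, so its coordinates $t_i$ are rational. Thus $p_b-P_{\lambda,\rho}$ is *equal* to a sum of corrections of cost less than $2\eta\le\frac12\min(1,b)$.

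By (2.5), we get a projective $n$-fold $X$ mapping onto an abelian surface and an ample $\Lambda$-divisor $A'$ with $p_{X,A'}=d\,P_{\lambda,\rho}$. We choose the isogeny so that $d\lambda$ is an integer as well.

(e) For $a\gg0$, the divisor $L_0=(n+1)^aA'$ is integral, and $r_0=(n+1)^a\rho$ is an integer prime to $n$. Any integer $r$ can be written as $r=r_0\beta-n\alpha$ with integers $\alpha,\beta$ and $0\le\alpha<r_0$. If $r$ is large then so is $\beta$, and $L=\alpha K+\beta L_0$ is ample. We have
$$p_{X,L}(x,y)=p_{X,L_0}(x+\alpha y,\beta y)=s\,y\binom{ry-nx+n-1}{n-1}$$
for a positive integer $s$.

This is the polynomial of $(E\times\mathbb P^{n-1},\,D\boxtimes\mathcal O(r))$, where $E$ is an elliptic curve and $\deg D=s$. In particular $(*_r)$ holds. But $X$ maps onto an abelian surface, so it is not a $\mathbb P^{n-1}$-bundle over a curve.

**(3.∞) Summary.** Together with the case $r=1$, which is due to Lanteri, the above gives the following.

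**Theorem.** *Let $n\ge3$, and let $r$ be a positive integer prime to $n$.*

*1) $C(3,r)$ is true if and only if $r\le2$. For $r\ge4$ there is a polarized threefold with no fibration over a curve, whose polynomial $\chi(xK+yL)$ is that of $(\mathbb P^1\times\mathbb P^2,\mathcal O(1,r))$.*

*2) For each $n\ge4$, $C(n,r)$ is false for all sufficiently large $r$. More precisely, there is a single smooth projective $n$-fold $X$ mapping onto an abelian surface with the following property. For every large $r$ it carries an ample line bundle $L$ such that $\chi(xK+yL)$ is the polynomial of a polarized $\mathbb P^{n-1}$-bundle over an elliptic curve with fibers $(\mathbb P^{n-1},\mathcal O(r))$.*

## References

[BLS] M. C. Beltrametti, A. Lanteri and A. J. Sommese, *Hilbert curves of polarized varieties*, J. Pure Appl. Algebra **214** (2010).

[BS] M. C. Beltrametti and A. J. Sommese, *The Adjunction Theory of Complex Projective Varieties*, de Gruyter, 1995.

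[CLNP] F. Castillo, F. Liu, B. Nill and A. Paffenholz, *Smooth polytopes with negative Ehrhart coefficients*, J. Combin. Theory Ser. A **160** (2018).

[L] A. Lanteri, *Characterizing scrolls via the Hilbert curve*, Internat. J. Math. **25** (2014).

[LT] A. Lanteri and A. L. Tironi, *Hilbert curve characterizations of some relevant polarized manifolds*, arXiv:1803.01131.

[M] S. Mori, *Threefolds whose canonical bundles are not numerically effective*, Ann. of Math. **116** (1982).

[OSS] C. Okonek, M. Schneider and H. Spindler, *Vector Bundles on Complex Projective Spaces*, Birkhäuser, 1980.

[W] A. Wilfong, *Toric polynomial generators of complex cobordism*, Algebr. Geom. Topol. **16** (2016).
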